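\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The indecomposable summands of jet bundles on projective space}
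\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyomuhangi, Marangone, Raicu and Reed computed the splitting type of the jet bundles $\mc{P}^k(\OO(d))$ on the projective line in positive characteristic. On a projective space of higher dimension these bundles are usually not sums of line bundles, and the corresponding problem is to decompose them into indecomposable summands. We solve this problem by an explicit recursion, for all $k$ and $d$, in every dimension and every positive characteristic. As applications, we classify the semistable jet bundles on $\PP^n$, and we determine exactly when the stable summand found by Re in characteristic zero remains indecomposable in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\kk$ be an algebraically closed field, let $V=\kk^{n+1}$, and let $\PP^n=\operatorname{Proj}(\Sym V)$, with structure sheaf $\OO$ and cotangent bundle $\Omega$. For $k\geq 0$ and $d\in\mathbb{Z}$, the \defi{jet bundle} $\mc{P}^k(\OO(d))$ records the Taylor polynomials of order $k$ of local sections of $\OO(d)$. It is a direct sum of indecomposable bundles in an essentially unique way, and we ask what the summands are. In characteristic zero the answer is known. If $d<0$ or $d\geq k$ then $\mc{P}^k(\OO(d))\simeq\Sym^kV\oo\OO(d-k)$ \cite{per,DS}. If $0\leq d<k$ and $n\geq 2$ then, by a theorem of Re \cite{Re}, it is the direct sum of $\Sym^dV\oo\OO$ and a stable bundle. In characteristic $p>0$ the case $n=1$ was taken up in \cite{maa}, and was settled in \cite[Theorems~1.1 and~1.2]{KMRR} (see also \cite[Section~3]{KMRR0}). The purpose of this paper is to settle the problem for every $n$.

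From now on $\operatorname{char}(\kk)=p>0$. We write $h_j=\dim\Sym^jV$, so $h_j=\binom{n+j}{n}$ for $j\geq0$ and $h_j=0$ for $j<0$. For a power $q$ of $p$, consider the algebra of \defi{truncated symmetric powers}
\[T_q=\bigoplus_m T^m_q=\kk[y_0,\cdots,y_n]/(y_0^q,\cdots,y_n^q),\quad\text{with socle degree }N_q=(n+1)(q-1).\]
For $0\leq c\leq q$ there is an exact sequence of homogeneous vector bundles
\[0\lra\cS^m_{q,c}\lra T^m_q\oo\OO\lra\cQ^m_{q,c}\lra0,\]
where the fiber of $\cS^m_{q,c}$ at $[1:0:\cdots:0]$ is spanned by the monomials of degree less than $c$ in $y_0$. In particular $\cS^m_{q,0}=0$ and $\cQ^m_{q,0}$ is trivial. The two families are exchanged by duality:
\begin{equation}\label{eq:dual}
(\cS^m_{q,c})^{\vee}\simeq\cQ^{N_q-m}_{q,q-c}.
\end{equation}
They are related to jet bundles by the following elementary statement.

\begin{lemma}\label{lem:jets}
Let $q>k$ be a power of $p$, and write $d-k=bq+c$ with $0\leq c<q$. Then
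\[\mc{P}^k(\OO(d))\simeq\cQ^{k+c}_{q,c}(bq)\oplus\OO((b+1)q)^{\oplus h_{k+c-q}}.\]
\end{lemma}

Our main theorem decomposes all the bundles $\cQ^m_{q,c}$. Whenever $0<c<q$ we write
\[q'=q/p,\qquad c=c_0q'+c_1\quad\text{with }0\leq c_0<p,\quad 0\leq c_1<q'.\]
For $0\leq d<c<q$ we define bundles $\mc{R}^d_{q,c}$ recursively. If $d\geq c_1$ then $\mc{R}^d_{q,c}=0$, and otherwise
\begin{equation}\label{eq:def-R}
\mc{R}^d_{q,c}=\mc{R}^d_{q',c_1}\big((c_0+1)q'-q\big)^{\oplus h_{c_0}}\oplus\bigoplus_{j=1}^n\cQ^{d+jq'}_{q',c_1}(c_0q'-q)^{\oplus h_{c_0+j-n-1}}.
\end{equation}
Recall that a non-zero bundle is \defi{simple} if its only endomorphisms are the scalars.

\begin{theorem}\label{thm:main}
Let $n\geq 2$, let $q$ be a power of $p$, let $0<c<q$ and $m\in\mathbb{Z}$, and set
\[\mc{A}=\bigoplus_{j\geq0}\left(\cQ^{m-(c_0+j)q'}_{q',c_1}\right)^{\oplus h_j},\qquad
\mc{B}=\bigoplus_{j\geq0}\left(\cS^{m-(c_0+1+j)q'}_{q',c_1}\right)^{\oplus h_j}.\]
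\begin{enumerate}
\item If $m<q$ then
\[\cQ^m_{q,c}\simeq\mc{A}(c_0q')\oplus\mc{B}\big((c_0+1)q'\big).\]
This part holds for $n=1$ as well.
\item If $q\leq m<q+c_1$ then
\[\cQ^m_{q,c}\simeq\mc{A}(c_0q')\oplus\mc{R}^{m-q}_{q',c_1}\big((c_0+1)q'\big)^{\oplus h_{p-1-c_0-n}}\oplus\mc{Z}^m_{q,c},\]
where $\mc{Z}^m_{q,c}$ is zero if $c_0=p-1$, and is indecomposable otherwise.
\item Suppose that $m\geq q+c_1$. If $m\geq n(q-1)+c$ then $\cQ^m_{q,c}$ is trivial. Otherwise $\cQ^m_{q,c}$ is the direct sum of a simple bundle and a trivial bundle. The rank of the latter is the number of monomials $y^a\in T_q^{N_q-m}$ such that $p$ divides $\prod_i\binom{a_i}{\gamma_i}$ whenever $q-c\leq\sum_i\gamma_i<q$, and this number is zero if $c\geq q'$.
\end{enumerate}
\end{theorem}

The bundle $\mc{Z}^m_{q,c}$ is constructed as a kernel in Section~\ref{sec:middle}. The bundles $\mc{A}$, $\mc{B}$ and $\mc{R}$ only involve smaller powers of $p$. Therefore Lemma~\ref{lem:jets}, Theorem~\ref{thm:main} and \eqref{eq:dual} produce, after finitely many steps, the complete decomposition of any $\mc{P}^k(\OO(d))$ into indecomposables. Note that the middle term in part (2) vanishes when $n\geq p$.

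In the following examples we use that $\cQ^q_{q,q-1}\simeq\Omega(q)$ and $\cQ^m_{2,1}\simeq\Omega^{m-1}(m)$, as one sees from the fibers.

\begin{example}\label{ex:p3}
Let $p=3$, $k=4$, $d=6$. Then $\mc{P}^4(\OO(6))\simeq\cQ^6_{9,2}$, and part (1) gives
\[\mc{P}^4(\OO(6))\simeq\cQ^6_{3,2}\oplus\Omega(3)^{\oplus(n+1)}\oplus\cS^3_{3,2}(3)\oplus\OO(3)^{\oplus(n+1)}.\]
For $n=1$ this is $\OO(1)^{\oplus2}\oplus\OO(2)\oplus\OO(3)^{\oplus2}$, as in \cite[Example~1.5]{KMRR}. For $n=2$ the first summand is $\OO$, and $\cS^3_{3,2}\simeq(\cQ^3_{3,1})^\vee$ is simple of rank $5$. In characteristic zero one gets a sum of copies of $\OO(2)$ instead.
\end{example}

\begin{example}\label{ex:middle}
If $p=2$ and $n\geq2$ then $\mc{P}^3(\OO)\simeq\OO\oplus\cQ^4_{4,1}(-4)$, and part (2) gives
\[\mc{P}^3(\OO)\simeq\OO\oplus\Omega^3\oplus\Omega(-2)^{\oplus(n+1)}\oplus\Sym^2\Omega,\]
where the last summand is $\mc{Z}^4_{4,1}(-4)$. To see the middle term of part (2) contribute, let $p=3$ and $n=2$. Then $\mc{R}^0_{9,8}\simeq\Omega\oplus\OO(-3)^{\oplus3}$ and
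\[\mc{P}^{19}(\OO)\simeq\OO\oplus\OO(-21)^{\oplus3}\oplus\Omega(-18)^{\oplus7}\oplus\cQ^{18}_{9,8}(-27)^{\oplus3}\oplus\mc{Z}^{27}_{27,8}(-27).\]
Here $\cQ^{18}_{9,8}$ is simple of rank $7$, and $\mc{Z}^{27}_{27,8}$ is indecomposable of rank $171$.
\end{example}

Some consequences can be stated without any recursion. For $k\geq1$, let $q$ be the smallest power of $p$ with $q>k$, and write
\begin{equation}\label{eq:digits}
k=k_0q'+k_1,\quad d\equiv d_0q'+d_1\ (\text{mod }q),\quad 0\leq k_0,d_0<p,\quad0\leq k_1,d_1<q'.
\end{equation}
Example~\ref{ex:middle} shows that the bundle studied by Re can decompose in positive characteristic. The next result says when this happens.

\begin{theorem}\label{thm:Re}
If $n\geq2$ and $0\leq d<k$ then $\mc{P}^k(\OO(d))\simeq(\Sym^dV\oo\OO)\oplus\mc{C}$, where $\mc{C}$ is simple if $d\geq k_1$ and is decomposable if $d<k_1$.
\end{theorem}

On $\PP^1$, the bundle $\mc{P}^k(\OO(d))$ is semistable exactly when $d_0\geq k_0$ and $d_1\in\{k_1,q'-1\}$ \cite[Theorem~1.3]{KMRR}. Only the first of the two alternatives survives in higher dimensions.

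\begin{theorem}\label{thm:ss}
For $n\geq2$ and $k\geq1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mc{P}^k(\OO(d))$ is slope semistable.
\item[(b)] $\mc{P}^k(\OO(d))$ is a direct sum of line bundles.
\item[(c)] $\mc{P}^k(\OO(d))\simeq\OO(d-k)^{\oplus h_k}$.
\item[(d)] $d_0\geq k_0$ and $d_1=k_1$.
\end{enumerate}
\end{theorem}

Part (1) of Theorem~\ref{thm:main} is the counterpart of \cite[Theorem~3.1(4)]{KMRR}. From that paper we take the ideas of removing the leading $p$-adic digit with divided power differential operators, and of keeping track of the torus action. The proof there relies on the vanishing of (invariant) $\operatorname{Ext}$ groups between sums of line bundles. We instead write down a retraction, using a truncation of the transfer map familiar from Higman's projectivity criterion. Most of our work goes into parts (2) and (3), which have no analogue on $\PP^1$ and require showing that certain bundles do not split any further. For earlier work on truncated symmetric powers see \cite{DW,sun}. When $q=p$, the $\cS^m_{q,c}$ are the graded pieces of the kernel bundles attached in \cite{FP} to a free module.

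\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} sets up local frames and proves Lemma~\ref{lem:jets}. In Section~\ref{sec:split} we construct the retraction and prove part (1) of Theorem~\ref{thm:main}. Part (3) is proved in Section~\ref{sec:simple}, and is used in Section~\ref{sec:middle} to obtain part (2). Theorems~\ref{thm:Re} and~\ref{thm:ss} are deduced in Section~\ref{sec:conseq}.

\section{Preliminaries}\label{sec:prelim}

We let $x_0,\cdots,x_n$ be the coordinates on $\PP^n$, and we view $y_0,\cdots,y_n$ as a second copy of this basis of $V$. The group $G=\GL(V)$ acts on both sets of variables, and $\TT\subset G$ is the diagonal torus. We use multi-index notation, with unit vectors $e_0,\cdots,e_n$. Binomial coefficients are taken in $\kk$, and Lucas' theorem is used without comment. We suppress twists by $\OO(i)$ when composing maps.

\subsection{Divided power operators and local frames}
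Define $\partial^{(\gamma)}y^a=\binom{a}{\gamma}y^{a-\gamma}$, let $\partial_i^{(j)}=\partial^{(je_i)}$, and set
\[\ell^{(j)}=\sum_{|\gamma|=j}x^\gamma\partial^{(\gamma)},\quad\text{so that}\quad f(y+\tau x)=\sum_j\tau^j\ell^{(j)}f\quad\text{and}\quad\ell^{(i)}\ell^{(j)}=\binom{i+j}{i}\ell^{(i+j)}.\]
In particular
\begin{equation}\label{eq:carry}
\ell^{(i)}\ell^{(j)}=0\quad\text{if }i,j<q\leq i+j.
\end{equation}
For $j<q$ the operator $\ell^{(j)}$ commutes with each $y_i^q$, so it acts $G$-equivariantly on $T_q\oo\OO$. We will also identify $T_q$ with the span in $\kk[y]$ of the monomials with exponents less than $q$. This \defi{monomial embedding} is $\TT$-equivariant and its image is preserved by every $\partial^{(\gamma)}$. We use it to define $\ell^{(j)}$ on $T_q\oo\OO$ for $j\geq q$.

On the chart $D_+(x_0)$ let $t_i=x_i/x_0$, $z_i=y_i-t_iy_0$, and $v_a=y_0^{a_0}z_1^{a_1}\cdots z_n^{a_n}$. The $v_a$ with $|a|=m$ form a frame of $\Sym^mV\oo\OO$, and those with all $a_i<q$ give a frame of the quotient $T_q^m\oo\OO$. We have
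\begin{equation}\label{eq:frame}
\ell^{(j)}v_a=\binom{a_0}{j}x_0^j\,v_{a-je_0},\qquad\partial_i^{(j)}v_a=\binom{a_i}{j}v_{a-je_i}\quad(i\geq1),
\end{equation}
in $\Sym V\oo\OO$ for all $j$, and in $T_q\oo\OO$ for $j<q$. It follows that $\cS^m_{q,c}$ is the common kernel of the $\ell^{(j)}$ with $c\leq j<q$. It has the frame $\{v_a:a_0<c\}$, and $\cQ^m_{q,c}$ has the frame $\{v_a:a_0\geq c\}$. For $0<c<q$ we see that $\cS^m_{q,c}\neq0$ if and only if $0\leq m<n(q-1)+c$.

We call $j$ a \defi{subsum} of $a$ if $j=|\gamma|$ for some $\gamma$ with $\binom a\gamma\neq0$, that is, if $\ell^{(j)}y^a\neq0$. Considering $\TT$-weights, we get
\begin{equation}\label{eq:H0S}
H^0(\cS^m_{q,c})=\operatorname{Span}\{y^a\in T^m_q: a\text{ has no subsum in }[c,q-1]\}.
\end{equation}

\begin{lemma}\label{lem:subsum}
If all entries of $a$ are less than $q$, and $0\leq iq'\leq|a|$, then $iq'$ and $|a|-iq'$ are subsums of $a$.
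\end{lemma}

\begin{proof}
Write each entry of $a$ as a sum of powers of $p$ according to its digits, and list all of these powers in non-increasing order. They are at most $q'$, and each partial sum is divisible by the next term, so the partial sums do not skip any multiple of $q'$. Every partial sum is a subsum, and so is its complement.
\end{proof}

\subsection{Duality and restriction to a line}
Multiplication gives a perfect pairing $T^m_q\times T_q^{N_q-m}\to T_q^{N_q}\simeq\kk$, under which $v_a$ pairs non-trivially with $v_b$ only if $a_i+b_i=q-1$ for all $i$. Thus $(\cS^m_{q,c})^\perp=\cS^{N_q-m}_{q,q-c}$, proving \eqref{eq:dual}. The identity
\begin{equation}\label{eq:binom}
\binom{q-1-j+i}{i}=(-1)^i\binom ji\qquad(0\leq i\leq j<q)
\end{equation}
shows that the transpose of $\ell^{(j)}$ is $(-1)^j\ell^{(j)}$ for every $j$.

Let $L$ be the line $x_2=\cdots=x_n=0$. On $L$ the operators $\ell^{(j)}$ only involve $y_0,y_1$, so
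\begin{equation}\label{eq:line}
\cQ^m_{q,c}|_L=\bigoplus_{\nu}y_2^{\nu_2}\cdots y_n^{\nu_n}\cdot\overline{\cQ}^{\,m-|\nu|}_{q,c},
\end{equation}
where $0\leq\nu_i<q$ and $\overline\cQ$ denotes the same construction on $\PP^1$. The \defi{degrees} of a bundle on a line are the degrees of its line bundle summands. The sum of the summands of degree at least a given integer is preserved by all endomorphisms.

\subsection{Highest weight vectors}\label{subsec:hw}
Let $U\subset G$ be generated by the substitutions $x_j\mapsto x_j+\tau x_i$, $y_j\mapsto y_j+\tau y_i$ with $i<j$. A \defi{highest weight vector} is a non-zero $U$-invariant weight vector. Its weight $\mu$ satisfies $\mu_0\geq\cdots\geq\mu_n$. The substitutions with $i=0$ act transitively on $D_+(x_0)$ and fix every $v_a$. Hence a highest weight vector $\phi\in\Hom(\cQ^m_{q,c},\cQ^{m'}_{q,c})$ of weight $\mu$ has the form
\begin{equation}\label{eq:hw}
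\phi(v_a)=\lambda_av_{a+\mu},\qquad\lambda_a\in\kk,
\end{equation}
where we set $\lambda_a=0$ unless $v_a$ and $v_{a+\mu}$ belong to the frames of the source and the target. The substitutions with $i\geq1$ fix the point $o=[1:0:\cdots:0]$, where $v_a=y^a$. So on the fiber at $o$, the map $\phi$ commutes with the operators $y_i^r\partial_j^{(r)}$ for $1\leq i<j$.

Suppose that $n\geq2$ and that $G$ acts non-trivially on a submodule of $\End(\cQ^m_{q,c})$. This submodule has a non-zero weight, hence a highest weight vector of weight $\mu\neq0$. Since $|\mu|=0$, we have
\begin{equation}\label{eq:mu}
\mu_0>0\quad\text{and}\quad\mu_0+\mu_1>0.
\end{equation}

\begin{lemma}\label{lem:orth}
The weights of $\Hom(\cS^m_{q,c},\cS^{m'}_{q,c})$ have all their entries strictly between $-q$ and $q$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual} we may replace $\cS$ by $\cQ$. The weight spaces with $\mu_0$ maximal span a $U$-stable subspace, and so do those with $\mu_n$ minimal. Each of these subspaces contains a highest weight vector, whose weight is a difference of two exponent vectors by \eqref{eq:hw}. We conclude because the set of weights is stable under permutations.
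\end{proof}

\begin{lemma}\label{lem:invariant}
If $m\geq q$ then every $G$-invariant endomorphism of $\cQ^m_{q,c}$ is a scalar.
\end{lemma}

\begin{proof}
At $o$ such an endomorphism is given by $y^a\mapsto\lambda_ay^a$, and commutes with $y_i^r\partial_j^{(r)}$ for all $i\geq1$, $j\neq i$. Given $a$ and $j<i$, let $b$ be obtained by transferring as much as possible from $a_i$ to $a_j$, so that $b_j=q-1$ or $b_i=0$. If $b_j=q-1$ then some $y_i^r\partial_j^{(r)}$ takes $y^b$ to $\pm y^a$. If $b_i=0$ and $j\geq1$ then some $y_j^r\partial_i^{(r)}$ takes $y^a$ to $y^b$. In both cases $\lambda_a=\lambda_b$. Using transfers among $a_1,\cdots,a_n$ we can arrange that $a_0+a_1\geq q-1$. We can then make $a_0=q-1$, and finally reach the lexicographically largest exponent. So $\lambda_a$ is independent of $a$.
\end{proof}

\subsection{Principal parts}
If $\mc{I}$ is the ideal of the diagonal in $\PP^n\times\PP^n$, then $\mc{P}^k(\OO(d))$ is the direct image of $\OO(0,d)/\mc{I}^{k+1}(0,d)$ under the first projection. Over $D_+(x_0)$, the $z_i/y_0$ generate $\mc{I}$ near the diagonal, so this bundle has the frame $\{v_a:|a|=d,\ a_1+\cdots+a_n\leq k\}$.

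\begin{proof}[Proof of Lemma~\ref{lem:jets}]
Since $q>k$, we have $x_i^qy_j^q=x_j^qy_i^q$ modulo $\mc{I}^{k+1}$. As in \cite[Section~4]{KMRR}, this gives $\mc{P}^k(\OO(d+q))\simeq\mc{P}^k(\OO(d))(q)$, so we may assume that $d=k+c$. The Taylor map $\Sym^dV\oo\OO\to\mc{P}^k(\OO(d))$ is then surjective, with kernel spanned by the $v_a$ with $a_0<c$. We obtain a surjection $\mc{P}^k(\OO(d))\to\cQ^d_{q,c}$, whose kernel is spanned by the $v_a$ with $a_0\geq q$. If $d<q$ this kernel is zero. If $d\geq q$, truncation of jets maps it isomorphically onto
\[\mc{P}^{d-q}(\OO(d))\simeq\mc{P}^{d-q}(\OO(d-q))(q)\simeq\Sym^{d-q}V\oo\OO(q),\]
so it is a direct summand of the required form.
\end{proof}

\section{Splitting the bundles $\cQ^m_{q,c}$}\label{sec:split}

In this section $n\geq1$ and $0<c<q$. Let $u=\ell^{(q')}$, so that $u^i=i!\,\ell^{(iq')}$ and $u^p=0$. Let $\widetilde\cS^m\subseteq T^m_q\oo\OO$ be the common kernel of the $\ell^{(j)}$ with $c_1\leq j<q'$, and let $\widetilde\cQ^m$ be the quotient. By \eqref{eq:frame}, $\widetilde\cS^m$ is spanned by the $v_a$ for which the remainder of $a_0$ modulo $q'$ is less than $c_1$. The operators defining it commute with each $y_i^{q'}$, so there are $\TT$-equivariant decompositions
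\begin{equation}\label{eq:tilde}
\widetilde\cS^m=\bigoplus_{\beta}y^{q'\beta}\cdot\cS^{m-|\beta|q'}_{q',c_1},\qquad\widetilde\cQ^m=\bigoplus_{\beta}y^{q'\beta}\cdot\cQ^{m-|\beta|q'}_{q',c_1}\qquad(0\leq\beta_i<p).
\end{equation}

\subsection{A truncated transfer map}
For a form $f\in\kk[y]$ of degree $q'-1$, viewed as a multiplication operator, define
\[\Pi_f=\sum_{0\leq j<c_1}(-1)^j\,\ell^{(q'-1-j)}\circ f\circ\ell^{(j)}.\]
This operator acts on $\kk[x,y]$ and on the quotient $\kk[x]\oo T_q$, and it preserves the degree in $y$.

\begin{lemma}\label{lem:Pi}
The operator $\Pi_f$ maps $T^m_q\oo\OO$ into $\widetilde\cS^m(q'-1)$, and it restricts to multiplication by $f(x)$ on $\widetilde\cS^m$. On $\kk[x,y]$ it commutes with $\ell^{(rq')}$ for all $r\geq0$.
\end{lemma}

\begin{proof}
For $j<c_1\leq i<q'$ we have $\ell^{(i)}\ell^{(q'-1-j)}=0$ by \eqref{eq:carry}, which proves the first claim. On $\widetilde\cS^m$ the sum defining $\Pi_f$ may be extended to all $j<q'$. It is then the coefficient of $\tau^{q'-1}$ in the conjugate of $f$ by the translation $y\mapsto y+\tau x$. This conjugate is multiplication by $f(y+\tau x)$, so the coefficient is $f(x)$.

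For the last claim, let $R=\kk[x_0^{\pm1},x_1,\cdots,x_n,z_1,\cdots,z_n]$ and write $R[y_0]=R[y_0]_{<q'}\oo_\kk\kk[y_0^{q'}]$. By \eqref{eq:frame}, $\Pi_f$ is $R[y_0^{q'}]$-linear and does not raise the degree in $y_0$, so it acts through the first factor. On the other hand $x_0^{-rq'}\ell^{(rq')}$ acts through the second factor.
\end{proof}

For each $\gamma$ with $|\gamma|=q'$ choose an index $i(\gamma)$ with $\gamma_{i(\gamma)}>0$, and let $f_\gamma=y^\gamma/y_{i(\gamma)}$. Define
\[\rho=\sum_{|\gamma|=q'}x_{i(\gamma)}\,\Pi_{f_\gamma}\circ\partial^{(\gamma)},\qquad\rho'=\sum_{|\gamma|=q'}x_{i(\gamma)}\,\partial^{(\gamma)}\circ\Pi_{f_\gamma}.\]
The $\partial^{(\gamma)}$ commute with all $\ell^{(j)}$. It follows from Lemma~\ref{lem:Pi} that $\rho$ and $\rho'$ are $\TT$-equivariant maps $T^m_q\oo\OO\to\widetilde\cS^{m-q'}(q')$ which commute with $u$ and agree with $u$ on $\widetilde\cS^m$. The variant $\rho'$ will be needed in Section~\ref{sec:middle}.

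\subsection{The proof of part (1) of Theorem~\ref{thm:main}}
Suppose that $m<q+c_1$. Only terms with $j<p$ contribute to the sums defining $\mc{A}$ and $\mc{B}$, so \eqref{eq:tilde} allows us to identify
\[\mc{A}=\widetilde\cQ^{m-c_0q'},\qquad\mc{B}=\widetilde\cS^{m-(c_0+1)q'}.\]
Let $s=p-1-c_0$, and let $\mc{K}$ be the kernel of $u^s:\mc{B}\to T_q^{m-q}\oo\OO(sq')$. If $m<q$ then $\mc{K}=\mc{B}$, so part (1) is a special case of the following.

\begin{theorem}\label{thm:split}
If $m<q+c_1$ then there is a $\TT$-equivariant isomorphism
\[(u^{c_0},\rho u^{c_0}):\cQ^m_{q,c}\lra\mc{A}(c_0q')\oplus\mc{K}\big((c_0+1)q'\big).\]
If $m<q$ then the same holds with $\rho'$ in place of $\rho$.
\end{theorem}

\begin{proof}
We first check that the map is well defined. By \eqref{eq:frame}, $u^{c_0}$ sends $\cS^m_{q,c}$ into the span of the $v_a$ with $a_0<c_1$. This span lies in $\widetilde\cS$ and is killed by $u$, hence by $\rho$ and $\rho'$. So both components factor through $\cQ^m_{q,c}$. It remains to see that the second one takes values in $\mc{K}$, which is automatic if $m<q$. Since $m-q<c_1$, we have $T_q^{m-q}\oo\OO=\widetilde\cS^{m-q}$, where $\Pi_f$ acts as $f(x)$. Therefore, on $T^m_q\oo\OO$,
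\[u^s\rho u^{c_0}=\rho u^{p-1}=\sum_\gamma x^\gamma\partial^{(\gamma)}u^{p-1}=u^p=0.\]

We verify bijectivity on $D_+(x_0)$, the other charts being treated in the same way. Write $a_0=iq'+i'$ with $0\leq i'<q'$. The frame of $\cQ^m_{q,c}$ consists of vectors $v_a$ of two types:
\[\text{(I)}\quad i'\geq c_1,\ c_0\leq i<p,\qquad\qquad\text{(II)}\quad i'<c_1,\ c_0+1\leq i<p.\]
The first component kills the vectors of type (II). Up to units, it maps those of type (I) bijectively to the frame of $\mc{A}$: indeed, a member of that frame satisfies $iq'+c_1\leq m-c_0q'$, and hence $i+c_0<p$. On vectors of type (II) the second component equals $u^{c_0+1}$. Up to units, it maps them bijectively to the frame of $\mc{K}$, which is given by $i'<c_1$ and $i<s$. Our map is thus block triangular with invertible diagonal blocks.
\end{proof}

\subsection{Degrees on a line}
We will need the following bounds for the bundles $\overline\cQ^{\,m}_{q,c}$ on $\PP^1$.

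\begin{lemma}\label{lem:degrees}
Let $0<c<q$.
\begin{enumerate}
\item[(a)] If $m\geq q-1$ then all degrees of $\overline\cQ^{\,m}_{q,c}$ are equal to $\max(0,q-1+c-m)$.
\item[(b)] If $m<q$ then all degrees of $\overline\cQ^{\,m}_{q,c}$ are at least $c_0q'$.
\item[(c)] For all $m$ and $n$, the degrees of $\cQ^m_{q,c}$ on any line lie between $0$ and $\min(q-1,\lceil c/q'\rceil q')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=1$ and $m\leq q-1$. Then $\cS^m_{q,c}$ is trivial if $m<c$. Otherwise it consists of the multiples of $(x_0y_1-x_1y_0)^{m-c+1}$, and is a sum of copies of $\OO(c-1-m)$. Part (a) follows by \eqref{eq:dual}. By (a) and \eqref{eq:line}, it remains to prove (b) and (c) for $n=1$ and $m<q$, which we do using Theorem~\ref{thm:split} and induction on $q$. If $c_1=0$ then all degrees are equal to $c$. If $c_1>0$ then the degrees of $\mc{A}$ lie in $[0,q'-1]$, and those of $\mc{B}$ lie in $[1-q',0]$. Moreover $\mc{B}=0$ when $c_0=p-1$. The bounds follow.
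\end{proof}

\section{Endomorphisms of the bundles $\cQ^m_{q,c}$}\label{sec:simple}

For the rest of the paper $n\geq2$. This section is devoted to the following refinement of Theorem~\ref{thm:main}(3).

\begin{theorem}\label{thm:end}
Let $0<c<q$ and $q+c_1\leq m<n(q-1)+c$, and let $W\subseteq T^m_q$ be the span of the fibers of $\cS^m_{q,c}$. Every endomorphism of $\cQ^m_{q,c}$ is induced by a linear endomorphism of $T^m_q$ that acts on $W$ as a scalar.
\end{theorem}

When $c\geq q'$, restriction to a line carries enough information to prove this. When $c<q'$, we first show that endomorphisms lift to $T^m_q$, and then pass to the dual.

\subsection{The case $c\geq q'$}

\begin{lemma}\label{lem:large-c}
If $q'\leq c<q$ and $q+c_1\leq m<n(q-1)+c$ then $\cQ^m_{q,c}$ is simple.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariant}, it suffices to rule out a highest weight vector $\phi$ satisfying \eqref{eq:hw} and \eqref{eq:mu}. Write $\nu(a)=a_2+\cdots+a_n$, so that $\nu(a+\mu)<\nu(a)$. Set
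\[k=m-c,\qquad r_0=k-q+2,\qquad r_1=r_0-1+c_0q'=m-q-c_1+1.\]
Our hypotheses give $r_1\geq1$ and $r_1\geq r_0-1+q'$. By Lemma~\ref{lem:degrees}, a summand of \eqref{eq:line} with $m-|\nu|\geq q-1$ has all degrees equal to $\max(0,|\nu|-r_0+1)$. The other summands have $|\nu|>r_1$ and degrees at least $c_0q'$. So for $r_0\leq r\leq r_1$, the summands with $|\nu|\geq r$ make up the part of degree at least $r-r_0+1$, and this part is preserved by $\phi$. Looking at the fiber at $o\in L$, we conclude that
\begin{equation}\label{eq:dichotomy}
\lambda_a\neq0\quad\Longrightarrow\quad\nu(a)<r_0\quad\text{or}\quad\nu(a)>\nu(a+\mu)\geq r_1.
\end{equation}

Suppose that the second alternative occurs, and choose such an $a$ with $\nu(a)$ minimal. Let $b=a+\mu$. Since $\nu(b)\geq1$, there are $i\geq2$ and a power $\epsilon\leq q'$ of $p$ with $\binom{b_i}{\epsilon}\neq0$. We have $b_1\leq k-r_1\leq q-1-q'$, so $y_1^\epsilon\partial_i^{(\epsilon)}y^b\neq0$. As $\phi$ commutes with $y_1^\epsilon\partial_i^{(\epsilon)}$, the exponent $a^*=a+\epsilon(e_1-e_i)$ satisfies $\lambda_{a^*}\neq0$. But $\nu(a^*)\geq r_1+1-q'\geq r_0$, so $a^*$ also falls under the second alternative. This contradicts minimality.

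Thus $\lambda_a\neq0$ implies $\nu(a)<r_0$. Choose such an $a$ with $\nu(a)$ maximal. Since $\nu(a)\leq k-q+1<(n-1)(q-1)$, there is an $i\geq2$ with $a_i<q-1$. Let $\epsilon\leq q'$ be a power of $p$ at which the digit of $a_i$ is less than $p-1$. We have
\[a_1\geq m-(q-1)-(k-q+1)=c\geq\epsilon.\]
So $a^*=a+\epsilon(e_i-e_1)$ indexes a basis vector, and $y_1^\epsilon\partial_i^{(\epsilon)}y^{a^*}$ is a non-zero multiple of $y^a$. It follows that $\lambda_{a^*}\neq0$, contradicting maximality.
\end{proof}

For small $m$ the bundle $\cQ^m_{q,c}$ need not be simple, and we use the following substitute.

\begin{lemma}\label{lem:constant}
If $q'\leq c<q$ and $c\leq m<c+q'$, then every endomorphism of $\cQ^m_{q,c}$ that is induced by a linear endomorphism of $T^m_q$ is a scalar.
\end{lemma}

\begin{proof}
The endomorphisms in question form a $G$-module. Let $\phi$ be a highest weight vector in it, as in \eqref{eq:hw}. It is induced by a map of the form $y^a\mapsto\kappa_ay^{a+\mu}$. Writing $\hat a=(a_1,\cdots,a_n)$, we have $y^a=\sum_b\binom{\hat a}{\hat b}t^{\hat a-\hat b}v_b$. Comparing coefficients gives
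\begin{equation}\label{eq:kappa}
\binom{\hat a}{\hat b}\lambda_b=\kappa_a\binom{\hat a+\hat\mu}{\hat b+\hat\mu}\quad\text{whenever }v_{b+\mu}\text{ is in the frame of }\cQ^m_{q,c}.
\end{equation}
Suppose first that the $G$-module is trivial, so that $\mu=0$. If $m\geq q$ then we are done by Lemma~\ref{lem:invariant}. If $m<q$ then \eqref{eq:kappa} with $b=me_0$ shows that $\kappa_a$ is independent of $a$.

Otherwise we may assume \eqref{eq:mu}. Fix $b$ with $\lambda_b\neq0$. Since $b_1\leq m-c<q'$ and $b_0\geq q'$, we can set $r=q'-1-b_1\geq0$ and $a=b+r(e_1-e_0)$. Let $g=c-a_0$. Then
\[r\geq g=(q'-1)-(m-c)+b_2+\cdots+b_n\geq b_2+\cdots+b_n\geq\mu_0+\mu_1\geq1.\]
Apply \eqref{eq:kappa} with $b$ replaced by $a+i(e_0-e_1)$, which is allowed for $\max(0,g-\mu_0)\leq i\leq r$. For $i=r$ the left side is non-zero, so $\kappa_a\neq0$. For $i<g$ the left side is zero. Hence
\[\theta_i=\binom{q'-1+\mu_1}{i}\quad\text{is non-zero for }i=r,\text{ and is zero for }g-\mu_0\leq i<g,\]
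where $\theta_i=0$ for $i<0$. For $i<q'$, the number $\theta_i$ is the coefficient of $X^i$ in $(1+X)^{\mu_1-1}$. If $\mu_1\geq1$ then this is a polynomial of degree less than $r$, a contradiction. If $\mu_1\leq0$ then each coefficient of positive index is a linear combination of the preceding $1-\mu_1\leq\mu_0$ coefficients. So all coefficients of index at least $g$ vanish, which is again a contradiction.
\end{proof}

\subsection{Global sections}
The next lemma uses the standard computation behind the irreducibility of the Steinberg module for $\SL_2$.

\begin{lemma}\label{lem:steinberg}
If $0<c<q$ and $m=q+c$ then $T_q^m\to H^0(\cQ^m_{q,c})$ is surjective.
\end{lemma}

\begin{proof}
Let $\sigma$ be a section. For $c\leq j<q$ let $f_j=\ell^{(j)}\sigma$, viewed by the monomial embedding as an element of $\kk[x,y]$ of bidegree $(j,m-j)$. For $i<q$ we have $\ell^{(i)}f_j=\binom{i+j}{i}f_{i+j}$, where $f_{i+j}=0$ if $i+j\geq q$.

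Let $\SL_2$ act on each pair $(x_i,y_i)$, with weights $(1,-1)$. Write $E^{(i)},F^{(i)}$ for the divided powers of the raising and lowering operators, so that $E^{(i)}=\ell^{(i)}$ on $\kk[x,y]$. The divided power $M=D^{q-1-c}(\kk^2)$ has a basis $\epsilon_c,\cdots,\epsilon_{q-1}$, with $\epsilon_j$ of weight $q-1+c-2j$. By \eqref{eq:binom} we have $E^{(i)}\epsilon_j=(-1)^i\binom ji\epsilon_{j-i}$, where $\epsilon_j=0$ for $j<c$. The vector $\xi=\sum_jf_j\oo\epsilon_j\in\kk[x,y]\oo M$ has weight $-1$, and for $0<r<q$ it satisfies
\[E^{(r)}\xi=\sum_{j}\binom{j+r}{r}\left(\sum_{i=0}^r(-1)^i\binom ri\right)f_{j+r}\oo\epsilon_j=0.\]
The commutation formula $E^{(r)}F^{(r)}=\sum_iF^{(r-i)}\binom{H-2r+2i}{i}E^{(r-i)}$ \cite[Lemma~26.2]{hum} now yields
\[E^{(q-1)}F^{(q-1)}\xi=\binom{-1}{q-1}\xi=\xi.\]
By considering weights, the coefficient of $\epsilon_j$ in $F^{(q-1)}\xi$ has degree $j-q+1$ in $x$. Thus $F^{(q-1)}\xi=g\oo\epsilon_{q-1}$ for some $g\in\kk[y]$ of degree $m$, and applying $E^{(q-1)}$ gives $f_j=\ell^{(j)}g$ for $c\leq j<q$. The class of $g$ in $T^m_q$ therefore maps to $\sigma$.
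\end{proof}

\begin{lemma}\label{lem:sections}
If $0<c<q'$ and $m\geq q+c$ then $T_q^m\to H^0(\cQ^m_{q,c})$ is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:H0S} and Lemma~\ref{lem:subsum}, the map is injective for all $m\geq q'$. We prove surjectivity by induction on $m$.

{\bf Case 1: $m<2q$.} Let $c^*=m-q$, so $c\leq c^*<q$. By Lemma~\ref{lem:steinberg}, it suffices to show that the kernel $\cS^m_{q,c^*}/\cS^m_{q,c}$ of $\cQ^m_{q,c}\to\cQ^m_{q,c^*}$ has no non-zero sections. If it had one, it would have a highest weight section. As in Section~\ref{subsec:hw}, this is a multiple of some $v_a$ with $c\leq a_0<c^*$. Let $i=\min(a_0,q')$ and apply $\ell^{(i)}$. We find that $x_0^iv_{a-ie_0}$ extends to a global section of $T^{m-i}_q\oo\OO(i)$. With $\hat a=(a_1,\cdots,a_n)$, we have
\[x_0^iv_{a-ie_0}=\sum_{\delta}(-1)^{|\delta|}\binom{\hat a}{\delta}x_0^{i-|\delta|}x^\delta\,y_0^{a_0-i+|\delta|}y^{\hat a-\delta}.\]
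So $\hat a$ has no subsum $j$ with $i<j<q-a_0+i$. However $|\hat a|=q+c^*-a_0>q$, and Lemma~\ref{lem:subsum} provides such a subsum: take $j=q'$ if $a_0<q'$, and $j=|\hat a|-(q-q')=q'+c^*-a_0$ otherwise.

{\bf Case 2: $m\geq2q$.} Let $D$ be the algebra generated by the operators $\partial_i^{(\epsilon)}$, where $\epsilon\leq q'$ is a power of $p$. It is a polynomial ring on these generators modulo their $p$-th powers, so it is self-injective. The $D$-module $T_q$ is free on $(y_0\cdots y_n)^{q-1}$, hence injective. Moreover $D$ commutes with the $\ell^{(j)}$, so it acts on $\bigoplus_m\cQ^m_{q,c}$.

Let $\sigma\in H^0(\cQ^m_{q,c})$. Since $m-q'\geq q+c$, each $\partial_i^{(\epsilon)}\sigma$ lifts by induction to some $g_{i,\epsilon}\in T_q^{m-\epsilon}$. The syzygies among the generators of the maximal ideal $\mathfrak n\subset D$ are generated by the Koszul syzygies and by those expressing the vanishing of $p$-th powers, all of degree at most $q$. The $g_{i,\epsilon}$ satisfy them, because our map is injective in degrees $\geq m-q\geq q$. They therefore define a $D$-linear map $\mathfrak n\to T_q$, which extends to $D$. This gives $g\in T^m_q$ such that $\mathfrak n$ kills $\sigma-g$. As $m\geq q$, every frame vector $v_a$ has $a_i>0$ for some $i\geq1$, so the second formula in \eqref{eq:frame} forces $\sigma=g$.
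\end{proof}

\subsection{The proof of part (3) of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
By Lemma~\ref{lem:large-c} we may assume that $c<q'$, so $c=c_1$. By Lemma~\ref{lem:sections}, every endomorphism is induced by a linear map $\psi$ of $T^m_q$ preserving $\cS^m_{q,c}$. Let $m^*=N_q-m$ and $c^*=q-c$. Then
\[c^*\geq q',\qquad c^*\leq m^*<n(q-1)+c^*,\qquad c^*+q'=q+c_1^*.\]
The transpose of $\psi$ induces an endomorphism of $\cQ^{m^*}_{q,c^*}=(\cS^m_{q,c})^\vee$. It is a scalar, by Lemma~\ref{lem:constant} if $m^*<c^*+q'$ and by Lemma~\ref{lem:large-c} otherwise. So $\psi$ acts as a scalar on $\cS^m_{q,c}$, and hence on $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
If $m\geq n(q-1)+c$ then $\cS^m_{q,c}=0$. Otherwise, choosing a complement to $W$ gives
\[\cQ^m_{q,c}\simeq\cQ^\circ\oplus\big((T^m_q/W)\oo\OO\big),\qquad\text{where }\cQ^\circ=(W\oo\OO)/\cS^m_{q,c}.\]
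Since $W^\perp=H^0(\cS^{N_q-m}_{q,q-c})$, the rank of the trivial summand is given by \eqref{eq:H0S}. If $c\geq q'$ then every monomial of degree $N_q-m$ has the subsum $\min(N_q-m,q-q')\geq q-c$. In this case $W^\perp=0$ and $\cQ^\circ=\cQ^m_{q,c}\neq0$. If $c<q'$ then $\cQ^\circ\neq0$, because $W\neq0$ and $H^0(\cS^m_{q,c})=0$. Finally, any endomorphism of $\cQ^\circ$ extends to $\cQ^m_{q,c}$, so it is a scalar by Theorem~\ref{thm:end}.
\end{proof}

\section{The intermediate range}\label{sec:middle}

To prove Theorem~\ref{thm:main}(2) we have to decompose the kernel $\mc{K}$ in Theorem~\ref{thm:split}. We will split off from $\mc{B}$ a maximal direct summand contained in $\mc{K}$, and then show that the rest of $\mc{K}$ is indecomposable.

\subsection{Minimal maps}
We call a $\TT$-equivariant map of bundles $\pi:\mc{E}\to\mc{F}$ \defi{minimal} if the only $\TT$-equivariant endomorphism $\phi$ of $\mc{E}$ with $\pi\phi=0$ is zero. For $0\leq d<c<q$ and $j\geq0$, the monomial embedding defines a map
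\[\pi_j=\ell^{(jq)}:\cS^{d+jq}_{q,c}\lra\Sym^dV\oo\OO(jq).\]
Since $d<q$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\ell^{((|\beta|+j)q)}(y^{q\beta}f)=x^{q\beta}\,\pi_j(f)\quad\text{for local sections }f\text{ of }\cS^{d+jq}_{q,c}.
\end{equation}
By Lemma~\ref{lem:orth}, there are no non-zero $\TT$-equivariant maps $y^{q\beta}\cS^m_{q,c}\to y^{q\beta'}\cS^{m'}_{q,c}$ for $\beta\neq\beta'$. This has the following consequence.

\begin{lemma}\label{lem:sum}
For finitely many distinct $\beta$, let $\mc{E}_\beta$ be a $\TT$-equivariant direct summand of some $\cS^{m_\beta}_{q,c}$. A map with source $\bigoplus_\beta y^{q\beta}\mc{E}_\beta$ is minimal if its restriction to each summand is minimal.\qed
\end{lemma}

\begin{lemma}\label{lem:minimal}
Let $0\leq d<c<q$ and $0\leq j<p$. Then $\pi_j$ is minimal, except possibly when $j=n$ and $d<c_1$.
\end{lemma}

\begin{proof}
Write $m=d+jq$, $\cS=\cS^m_{q,c}$, $w=q-c$ and $m^*=N_q-m$, so that $\cS^\vee=\cQ^{m^*}_{q,w}$. As $\pi_0$ is the identity, we may assume that $j\geq1$. We may also assume that $\cS\neq0$, that is, $m^*\geq w$. Let $\phi$ be a $\TT$-equivariant endomorphism of $\cS$ with $\pi_j\phi=0$.

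{\bf Case 1: $d\geq c_1$.} View $\ker(\pi_j)$ inside $\Sym^mV\oo\OO$. It is killed by $\ell^{(jq)}$ and by the $\ell^{(i)}$ with $c\leq i<q$, so by \eqref{eq:frame} it only involves vectors $v_a$ with $a_0<(j-1)q+c$. Therefore the image of $\phi$ at any point $P$ consists of forms vanishing to order at least $d+w+1$ at $P$. For any line $\Lambda$, restricting these forms to $\Lambda$ gives a map from $\cS|_\Lambda$ to a sum of copies of $\OO_\Lambda(-d-w-1)$. This map is zero, since by Lemma~\ref{lem:degrees}(c) the degrees of $\cS|_\Lambda$ are at least
\[-\lceil w/q'\rceil q'=-w-c_1\geq-w-d.\]
So the forms in the image of $\phi$ at $P$ vanish on every line through $P$, and $\phi=0$.

In the remaining cases $d<c_1$. Then $q'\geq p$, and the remainder of $w$ modulo $q'$ is $w_1=q'-c_1$.

{\bf Case 2: $d<c_1$ and $m^*\geq q+w_1$.} Theorem~\ref{thm:end} applies to $\cS^\vee$. It shows that $\phi$ is the restriction of a linear endomorphism of $T^m_q$ that acts as a scalar $\lambda$ modulo $W_0=H^0(\cS)$. Taking the component of weight zero, we may assume that this linear map is diagonal. By Lemma~\ref{lem:subsum} we have $\ell^{(jq)}y^a\neq0$ for every monomial $y^a\in T^m_q$, so $\pi_j\phi=0$ implies that $\phi$ kills $W_0$. It remains to show that $\lambda=0$.

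Since $q\leq m+w\leq N_q$ and $n\geq2$, there is a monomial $y^b\in T_q^{m+w}$ with $b_0=q-1$ and $b_1\in\{1,q-1\}$. By \eqref{eq:carry}, $f=\ell^{(w)}y^b$ is a section of $\cS(w)$. A monomial $y^a$ occurring in $f$ has either $a_0\geq c$, or $a_0=c-1$ and $p\nmid a_1$. In both cases $a$ has a subsum in $[c,q-1]$, so $y^a\notin W_0$. Hence $\phi(f)=\lambda f$. Moreover $\pi_j(f)=\ell^{(jq+w)}y^b$ is non-zero, as it contains the term $\binom{q-1}{d}x^{b-de_0}y_0^d$. It follows that $\lambda=0$.

{\bf Case 3: $d<c_1$ and $m^*<q+w_1$.} We have $0<m^*=(n+1-j)q-(n+1+d)$, so $j\leq n$. The upper bound on $m^*$ gives $(n-j)q<n+1+d+w_1\leq n+q'$. Therefore
\[(n-j)(q-1)<j+q'\leq p-1+q'\leq q-1,\]
and $j=n$. This is the excluded case.
\end{proof}

The exception in Lemma~\ref{lem:minimal} is the source of the bundles \eqref{eq:def-R}.

\begin{lemma}\label{lem:R}
If $n<p$ and $0\leq d<c<q$, then there is a $\TT$-equivariant decomposition $\cS^{d+nq}_{q,c}=\mc{E}\oplus\mc{R}$ such that $\mc{R}\simeq\mc{R}^d_{q,c}$, and $\pi_n$ is minimal on $\mc{E}$ and zero on $\mc{R}$.
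\end{lemma}

\begin{proof}
We use induction on $q$. By Lemma~\ref{lem:minimal} we may assume that $d<c_1$. Then $w=q-c$ has digits $w_0=p-1-c_0$ and $w_1=q'-c_1$, and $m^*=N_q-d-nq=q-n-1-d$ is less than $q$. We use the notation of Section~\ref{sec:split} with $(m^*,w)$ in place of $(m,c)$. Theorem~\ref{thm:split} gives an isomorphism
\[(u^{w_0},\rho'u^{w_0}):(\cS^{d+nq}_{q,c})^\vee=\cQ^{m^*}_{q,w}\lra\mc{A}(w_0q')\oplus\mc{B}\big((w_0+1)q'\big).\]
Dualizing and using \eqref{eq:dual}, we get $\cS^{d+nq}_{q,c}\simeq\mc{A}^\vee((c_0+1)q'-q)\oplus\mc{B}^\vee(c_0q'-q)$, where
\begin{equation}\label{eq:ABdual}
\mc{A}^\vee\simeq\bigoplus_{j=0}^n\left(\cS^{d+jq'}_{q',c_1}\right)^{\oplus h_{c_0+j-n}},\qquad\mc{B}^\vee\simeq\bigoplus_{j=1}^n\left(\cQ^{d+jq'}_{q',c_1}\right)^{\oplus h_{c_0+j-n-1}}.
\end{equation}
Up to sign, the transpose of $\pi_n$ is the map $\ell^{(nq)}:T_q^{N_q-d}\oo\OO(-nq)\to\cQ^{m^*}_{q,w}$.

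We claim that $\pi_n$ vanishes on the summand $\mc{B}^\vee$, or equivalently that $\rho'u^{w_0}\ell^{(nq)}$ is zero on $T_q^{N_q-d}$. The operator $\partial^{(\gamma)}\circ f_\gamma$ sends $y^a$ to a multiple of $y^a/y_{i(\gamma)}$. So $\rho'$, acting on $\kk[x,y]$, preserves the image of the monomial embedding, and acts there as it does on the quotient $\kk[x]\oo T_q$. By Lemma~\ref{lem:Pi} it commutes with $u^{w_0}\ell^{(nq)}$, so it suffices to show that $\rho'$ kills $T_q^{N_q-d}$. Every exponent $a$ in this degree has $a_0\geq q-1-d$, so the remainder of $a_0$ modulo $q'$ is at least $q'-1-d\geq w_1$. Thus $\widetilde\cS^{N_q-d}=0$. Each $\Pi_{f_\gamma}$ is then zero on $T_q^{N_q-d}$, and so is $\rho'$, proving the claim.

Next, $\mc{A}^\vee$ is the subbundle of $T_q^{d+nq+w_0q'}\oo\OO$ given by the direct sum of the bundles $y^{q'\beta}\cS^{d+jq'}_{q',c_1}$ of this degree. Up to a non-zero scalar, $\pi_n$ restricts on it to the transpose of $u^{w_0}\ell^{(nq)}$, hence to $\ell^{(nq+w_0q')}$. By \eqref{eq:leibniz}, this is given on each summand by $x^{q'\beta}$ times the map $\pi_j$ attached to $(q',c_1)$. For $j<n$ that map is minimal by Lemma~\ref{lem:minimal}. To each of the $h_{c_0}$ summands with $j=n$ we apply the inductive hypothesis. The conclusion now follows from Lemma~\ref{lem:sum}, by comparing \eqref{eq:ABdual} with \eqref{eq:def-R}.
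\end{proof}

\subsection{The proof of part (2) of Theorem~\ref{thm:main}}
Let $m=q+d$ with $0\leq d<c_1$, and let $s=p-1-c_0$. By Theorem~\ref{thm:split}, we need to decompose the kernel in the $G$-equivariant sequence
\begin{equation}\label{eq:K}
0\lra\mc{K}\lra\mc{B}\overset{\pi}{\lra}\Sym^dV\oo\OO(sq')\lra0,\qquad\pi=\ell^{(sq')}.
\end{equation}
Here $\mc{B}=\bigoplus_{|\beta|+j=s}y^{q'\beta}\cS^{d+jq'}_{q',c_1}$, and by \eqref{eq:leibniz} the components of $\pi$ are the maps $x^{q'\beta}\pi_j$. Those with $j=0$ show that $\pi$ is surjective. If $s=0$ then $\mc{K}=0$ and we are done, so we assume that $s\geq1$.

\begin{lemma}\label{lem:scalar}
An endomorphism of $\mc{B}$ that preserves $\mc{K}$ induces a scalar on $\Sym^dV\oo\OO(sq')$.
\end{lemma}

\begin{proof}
Let $\psi\in\End(\Sym^dV)$ be the induced map. The restriction of \eqref{eq:K} to $L$ is graded by the monomials $y^\nu$ in $y_2,\cdots,y_n$, as in \eqref{eq:line}. For $|\nu|\leq d$, Theorem~\ref{thm:split} on $\PP^1$ shows that the $\nu$-component of $\mc{K}|_L$ is a summand of $\overline\cQ^{\,m-|\nu|}_{q,c}(-(c_0+1)q')$. By Lemma~\ref{lem:degrees}(a), all of its degrees equal $\delta+|\nu|$, where $\delta=c_1-1-d-q'$. Let $\mc{K}_{>\delta}\subseteq\mc{K}|_L$ be the part of degree greater than $\delta$, and consider the composition
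\[\Sym^dV\lra H^1\big(L,\mc{K}|_L(-sq')\big)\lra H^1\big(L,(\mc{K}|_L/\mc{K}_{>\delta})(-sq')\big).\]
The first map is the connecting homomorphism. It respects the grading, and it is injective because $\mc{B}$ is a subbundle of a trivial bundle. So the kernel of the composition is the sum of the components with $\nu\neq0$, which is the space of forms vanishing on $L$. By naturality, $\psi$ preserves this space.

Since \eqref{eq:K} is $G$-equivariant, the same argument applies to every line. Summing over the lines through a point $P$, and using $n\geq2$, we see that $\psi$ preserves the space of forms vanishing at $P$. It therefore descends along the evaluation map $\Sym^dV\oo\OO\to\OO(d)$ to an endomorphism of $\OO(d)$, and so it is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The summands of $\mc{B}$ have $j\leq s<p$, and exactly $h_{s-n}$ of them have $j=n$. Lemmas~\ref{lem:sum}, \ref{lem:minimal} and~\ref{lem:R}, applied to $(q',c_1)$, give a $\TT$-equivariant decomposition
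\[\mc{B}=\mc{E}\oplus\mc{R},\qquad\mc{R}\simeq(\mc{R}^d_{q',c_1})^{\oplus h_{s-n}},\]
such that $\pi$ is minimal on $\mc{E}$ and zero on $\mc{R}$. Then $\mc{K}=\mc{Z}\oplus\mc{R}$, where $\mc{Z}=\ker(\pi|_{\mc{E}})$, and we define $\mc{Z}^m_{q,c}=\mc{Z}((c_0+1)q')$. We have $\mc{Z}\neq0$, since $\OO(sq')$ does not embed in a trivial bundle. It remains to prove that $\mc{Z}$ is indecomposable.

By Lemma~\ref{lem:degrees}(c), each $\cQ^{i}_{q',c_1}(-sq')$ has negative degrees on every line, so it has no sections. As $n\geq2$, it follows that $H^0$ and $H^1$ vanish for each $\cS^i_{q',c_1}(-sq')$, and hence for $\mc{E}(-sq')$. Restriction is therefore an isomorphism $\End(\mc{E})\to\Hom(\mc{Z},\mc{E})$. So a $\TT$-equivariant endomorphism $\phi$ of $\mc{Z}$ extends $\TT$-equivariantly to $\mc{E}$. Extending it by zero on $\mc{R}$ and applying Lemma~\ref{lem:scalar}, we find $\lambda\in\kk$ with $\pi(\phi-\lambda)=0$ on $\mc{E}$. By minimality $\phi=\lambda$.

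We have shown that the weight zero part of $\End(\mc{Z})$ is $\kk$, and we finish with a standard argument on graded algebras (compare \cite{GG}). Weight vectors of non-zero weight are nilpotent. A product of two such vectors of opposite weights is a non-invertible scalar, hence zero. They therefore span an ideal of codimension one. This ideal is spanned by nilpotent elements, so it is nilpotent by a theorem of Wedderburn. Thus $\End(\mc{Z})$ is local, and $\mc{Z}$ is indecomposable.
\end{proof}

\section{Simplicity and semistability for jet bundles}\label{sec:conseq}

We conclude with the two applications. Throughout we use the notation \eqref{eq:digits}, and note that $k_0\geq1$.

\begin{proof}[Proof of Theorem~\ref{thm:Re}]
Lemma~\ref{lem:jets} gives the decomposition with $\mc{C}=\cQ^m_{q,c}(-q)$, where $m=q+d$ and $c=q+d-k$. We have $c_1\equiv d-k_1\ (\text{mod }q')$, and $m-c=k<n(q-1)$. If $d\geq k_1$ then $c_1\leq d$ and $c\geq q-k_0q'\geq q'$, so $\mc{C}$ is simple by Theorem~\ref{thm:main}(3). If $d<k_1$ then $c_1=q'+d-k_1>d$ and $c_0=p-1-k_0<p-1$. So Theorem~\ref{thm:main}(2) applies, with $\mc{Z}^m_{q,c}\neq0$. The bundle $\mc{A}$ is also non-zero, because it contains $\cQ^{k_1+c_1}_{q',c_1}$. Hence $\mc{C}$ is decomposable.
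\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
By Lemma~\ref{lem:jets} we may assume that $d=k+c$ with $0\leq c<q$. Condition (d) then says that $k+c<q$ and $q'\mid c$. The Euler sequence shows that $\mc{P}^k(\OO(d))$ and $\Sym^kV\oo\OO(c)$ both have filtrations with quotients $(\Sym^j\Omega)(d)$, $0\leq j\leq k$. So they have the same Chern character, and in particular the slope of $\mc{P}^k(\OO(d))$ is $c$.

If $\mc{P}^k(\OO(d))\simeq\bigoplus_i\OO(c+a_i)$, then twisting by $\OO(-c)$ and comparing $\operatorname{ch}_2$ gives $\sum a_i^2=0$. Hence (b) and (c) are equivalent, and they clearly imply (a). Condition (d) implies (c), by Lemma~\ref{lem:jets} and Theorem~\ref{thm:main}(1).

Finally, suppose that (d) fails. We exhibit a summand of slope greater than $c$. If $k+c\geq q$ then $\OO(q)$ is such a summand. Otherwise $c_1>0$ and Theorem~\ref{thm:main}(1) applies. Since $k\geq q'$, the bundle $\mc{B}$ has a summand $\cS=\cS^{r}_{q',c_1}$ with $0\leq r<q'$. By \eqref{eq:dual}, \eqref{eq:line} and Lemma~\ref{lem:degrees}(a), the degrees of $\cS|_L$ are at least $\min(0,c_1-1-r)\geq c_1-q'$. The degree $0$ occurs, in the component of $y_2^r$. So the slope of $\cS$ exceeds $c_1-q'$, and the summand $\cS((c_0+1)q')$ of $\mc{P}^k(\OO(d))$ has slope greater than $c$. Thus (a) implies (d).
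\end{proof}

\end{document}
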